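\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\R{\mathbb R} \def\D{\mathcal D} \def\K{\mathcal K}
\def\E{\mathcal E} \def\A{\mathcal A} \def\Q{\mathcal Q}
\def\ep{\varepsilon}

\begin{document}

\title[Two-species chemotaxis, critical mass curve, blow-up]
{On the critical mass curve for blow-up in a fully parabolic two-species and two-stimuli chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fully parabolic two-species and two-stimuli chemotaxis system in a smooth bounded planar domain, with masses $m_1,m_2$ and sensitivities $\chi_1,\chi_2$. We prove that finite time blow-up occurs for every pair of masses with $\frac1{m_1\chi_2}+\frac1{m_2\chi_1}<\frac1{2\pi}$, in every domain and for all relaxation times of the two signals. For radial solutions in a disk the same holds with $\frac1{4\pi}$. This proves a conjecture of Lin and Xiang. Neither region can be enlarged for all relaxation times, because under the opposite strict inequalities all solutions are bounded when these times are small. We also show that, for all relaxation times, one small mass ensures boundedness however large the other is.
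\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper deals with the problem
\be\label{sys}\begin{cases}
u_t=\nabla\cdot(\nabla u-\chi_1u\nabla v),\quad \tau_1v_t=\Delta v-v+w&\text{in }\Omega\times(0,\infty),\\
w_t=\nabla\cdot(\nabla w-\chi_2w\nabla z),\quad \tau_2z_t=\Delta z-z+u&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=\partial_\nu z=0&\text{on }\partial\Omega\times(0,\infty),\\
(u,v,w,z)=(u_0,v_0,w_0,z_0)&\text{in }\Omega\times\{0\},
\end{cases}\ee
where $\Omega\subset\R^2$ is a smooth bounded domain and $\chi_1,\chi_2>0$. Each of the species $u,w$ is attracted by the signal that the other one secretes. The data are nonnegative, with $u_0,w_0\in C^0(\bar\Omega)\setminus\{0\}$ and $v_0,z_0\in W^{1,\infty}(\Omega)$. We write
$$
m_1=\int_\Omega u_0,\qquad m_2=\int_\Omega w_0,\qquad \Q=\frac1{m_1\chi_2}+\frac1{m_2\chi_1}.
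$$

\textbf{When $\tau_1=\tau_2=0$}, the threshold is known. Following work of Tao and Winkler \cite{TW}, Yu, Wang and Zheng \cite{YWZ} found blow-up for $\Q<\frac1{2\pi}$. Yu, Xue, Hu and Zhao \cite{YXHZ} later proved boundedness for $\Q>\frac1{2\pi}$.

\textbf{When $\tau_1,\tau_2>0$}, the derivative of the free energy contains the indefinite term $\int v_tz_t$, and much less is known. Li and Wang \cite{LW} proved boundedness when both masses are small. Lin and Xiang \cite[Theorem 1.1]{LX} weakened this to smallness of $m_1m_2\chi_1\chi_2$. They obtained blow-up for $\tau_1=\tau_2$ on the line $m_1\chi_2=m_2\chi_1$, where \eqref{sys} contains the one-species Keller--Segel system. They conjectured \cite[Remark 1.2]{LX} that blow-up occurs whenever $\Q<2/\pi^*$, with $\pi^*=8\pi$ for a disk and $\pi^*=4\pi$ otherwise. We know of no blow-up result for \eqref{sys} with $\tau_1,\tau_2>0$ off that line. This leaves two questions.
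\begin{itemize}
\item[(Q1)] How far beyond a small product of masses does boundedness persist?
\item[(Q2)] Does blow-up occur in the whole conjectured region?
\end{itemize}

\begin{theorem}\label{main}
Let $\chi_i,\tau_i>0$ $(i=1,2)$ and let $\Omega\subset\R^2$ be a smooth bounded domain.
\begin{enumerate}
\item[(B1)] [\textbf{Uniform boundedness}] The solution of \eqref{sys} is global, and is bounded in $L^\infty\times W^{1,\infty}\times L^\infty\times W^{1,\infty}$, in each of the following cases:
\begin{itemize}
\item[(a)] $\Q>\frac1{2\pi}$ and $\tau_1,\tau_2\le\tau_0$, where $\tau_0>0$ depends only on $\Omega$, $m_1\chi_2$ and $m_2\chi_1$;
\item[(b)] $\Omega$ is a disk, the data are radial, $\Q>\frac1{4\pi}$ and $(\tau_1+\tau_2)\sqrt{m_1m_2\chi_1\chi_2}\le8\pi$;
\item[(c)] $\min\{m_1\chi_2,m_2\chi_1\}\le m_0$, where $m_0>0$ depends only on $\Omega$.
\end{itemize}
\item[(B2)] [\textbf{Finite time blow-up}] For all $m_1,m_2>0$ with $\Q<\frac1{2\pi}$ there are smooth positive data with these masses whose solution has a finite maximal existence time $T_m$. It blows up at a single point, and
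\be\label{bu}
\lim_{t\nearrow T_m}\int_\Omega u\ln u=\lim_{t\nearrow T_m}\int_\Omega w\ln w=\infty .
\ee
If $\Omega$ is a disk and $\Q<\frac1{4\pi}$, the data can be taken radial.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(P1)] Part (B2) proves the conjecture of \cite{LX} in full. By (a) and (b), the constants $\frac1{2\pi}$ and $\frac1{4\pi}$ are optimal among criteria valid for all $\tau_1,\tau_2$, at every ratio of the masses.
\item[(P2)] Unlike the product condition of \cite{LX}, condition (c) does not restrict the larger mass.
\item[(P3)] We do not prove boundedness in the whole region $\Q>\frac1{2\pi}$ for arbitrary $\tau_1,\tau_2$. Nor do we treat the additional flux $\chi_3w\nabla v$ allowed in the boundedness results of \cite{LX}.
\end{itemize}
\end{remark}

Section 2 collects known facts and Section 3 proves (B1). The solutions in (B2) stay close to a shrinking steady state of the problem in $\R^2$, which we call a bubble, as do the one-species solutions of \cite{HV,Sch}. In Section 4 we show that the two-species bubble is a mixture of Gaussians. This yields a correlation inequality in the spirit of Ginibre \cite{Gin}, and from it a Liouville theorem for the linearized system for all $\tau_1,\tau_2$. In Section 5 we deduce that near a bubble the indefinite term can be absorbed after integration in time. The resulting energy inequality keeps the solution near the bubbles and forces it to collapse.

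\section{Preliminaries and basic results on the model}

Replacing $(u,v,w,z)$ by $(\chi_2u,\chi_1v,\chi_1w,\chi_2z)$, we assume from now on that $\chi_1=\chi_2=1$. The masses become $a=m_1\chi_2$ and $b=m_2\chi_1$, and $\Q=\frac1a+\frac1b$.

\begin{lemma}[{\cite[Lemma 2.1 and Theorem 1.1]{LX}}]\label{local}
Problem \eqref{sys} has a unique maximal classical solution on $[0,T_m)$. It is positive for $t>0$ and conserves both masses. If $\|u\ln u\|_{L^1}+\|w\ln w\|_{L^1}$ is bounded on $(0,T_m)$, then $T_m=\infty$ and the solution is bounded as in (B1).
\end{lemma}

Let $A=1-\Delta$ with Neumann conditions, $G=A^{-1}$ and $\Gamma(x)=-\frac1{2\pi}\ln|x|$. Define the fluxes and the lags of the signals by
$$
J_1=\nabla u-u\nabla v,\quad J_2=\nabla w-w\nabla z,\quad p=Gw-v,\quad q=Gu-z .
$$
Then $Ap=\tau_1v_t$ and $Aq=\tau_2z_t$. We use the formula and kernel bounds
\be\label{heat}\begin{gathered}
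v(t)=e^{-tA/\tau_1}v_0+\int_0^{t/\tau_1}e^{-sA}w(t-\tau_1s)\,ds,\\
e^{-sA}(x,y)+\sqrt s\,|\nabla_xe^{-sA}(x,y)|\le Cs^{-1}e^{-s/2-|x-y|^2/(Cs)} .
\end{gathered}\ee
Each statement about $(u,v,p,J_1)$ has a counterpart for $(w,z,q,J_2)$, which we use without comment.

The \emph{double} of $\Omega$ consists of two copies of $\bar\Omega$ glued along $\partial\Omega$. Solutions extend evenly to it. Flattening $\partial\Omega$ conformally and reflecting gives charts in which the metric is $h|dx|^2$, with $h$ positive and Lipschitz. In such a chart
\be\label{chart}
hu_t=\nabla\cdot J_1,\qquad h(\tau_1v_t+v-w)=\Delta v ,
\ee
and integrals of products of two gradients do not involve $h$. By $W^{2,3}$ estimates, the kernel of $G$ on the double differs from $\Gamma(x-y)$ by a function that is bounded in $C^1$ with respect to $x$. In particular, the kernel of $G$ on $\Omega$ is at most $2\Gamma(x-y)+C$.

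For nonnegative $f,g\in L^1(\R^2)$ with finite entropy and logarithmic moment, put
$$
\E(f,g)=\int(f\ln f+g\ln g)-\int f\,\Gamma*g,\qquad \Lambda(a,b)=2(a+b)-\frac{ab}{2\pi}.
$$
With $f^r=r^2f(r\,\cdot)$ we have
\be\label{scale}
\E(f^r,g^r)=\E(f,g)+\Lambda\Big(\int f,\int g\Big)\ln r .
\ee
A \emph{bubble} is a pair of smooth positive integrable functions on $\R^2$ with $-\Delta\ln n_1=n_2$ and $-\Delta\ln n_2=n_1$.

\begin{lemma}\label{bubble}\
\begin{itemize}
\item[(i)] \cite{CSW,LZ1} A bubble with masses $(a_*,b_*)$ exists if and only if $\frac1{a_*}+\frac1{b_*}=\frac1{4\pi}$. It is radial about a point, and is unique up to translations and the dilations $n_i\mapsto n_i^r$.
\item[(ii)] \cite{SW} It minimizes $\E$ among pairs with these masses. We denote the minimum by $E_*$.
\item[(iii)] \cite[Theorem 2.1]{LZ2} For a bubble centered at $0$, every bounded solution of $-\Delta\phi_i=n_{3-i}\phi_{3-i}$ $(i=1,2)$ has the form $\phi_i=c(2+x\cdot\nabla\ln n_i)+c'\cdot\nabla\ln n_i$.
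\end{itemize}
\end{lemma}

We always center bubbles at $0$. Integrating $r\partial_r\ln n_i=-\frac1{2\pi}\int_{B_r}n_{3-i}$ gives
\be\label{decay}
n_1\asymp(1+|x|)^{-b_*/2\pi},\qquad n_2\asymp(1+|x|)^{-a_*/2\pi}.
\ee
Both decay exponents exceed $2$, and the smaller one is at most $4$. Finally, $\zeta$ denotes a smooth radially nonincreasing function with $1_{B_1}\le\zeta\le1_{B_2}$.

\section{Subcritical masses and boundedness}

We add the $H^1$-norms of the lags to the parabolic-elliptic free energy (for one species, cf. \cite{CC}). For $\alpha>0$ let
$$
\mathcal F_\alpha=\int_\Omega(u\ln u+w\ln w-uGw)+\frac\alpha2\|p\|_{H^1}^2+\frac1{2\alpha}\|q\|_{H^1}^2,
$$
and let $D=\int_\Omega(|J_1|^2/u+|J_2|^2/w)$. Since $\nabla(\ln u-Gw)=J_1/u-\nabla p$ and $Ap_t=w_t-Av_t$,
\be\label{Fid}
\mathcal F_\alpha'=-D-\frac\alpha{\tau_1}\|Ap\|_2^2-\frac1{\alpha\tau_2}\|Aq\|_2^2+\int_\Omega(J_1-\alpha J_2)\cdot\nabla\Big(p-\frac q\alpha\Big).
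\ee

\begin{lemma}\label{coerc}
Let $\Q>\frac1{2\pi}$. All smooth positive $u,w$ with masses $a,b$ satisfy $X\le C(D_e+1)$, where $C=C(a,b,\Omega)$ and
$$
X=\|u\|_2^2+\|w\|_2^2,\qquad D_e=\int_\Omega\big(u|\nabla(\ln u-Gw)|^2+w|\nabla(\ln w-Gu)|^2\big).
$$
\end{lemma}
\begin{proof}
Expanding the squares gives $I:=\int(|\nabla u|^2/u+|\nabla w|^2/w)\le D_e+2X$. Let $\ell\le1$ be maximal such that every ball of radius $\ell$ in the double carries mass at most $c_0$ of $u+w$. The Gagliardo--Nirenberg inequality on a cover by such balls gives $X\le Cc_0(I+\ell^{-2})$. For a small fixed $c_0$ we obtain $I+X\le C(D_e+\ell^{-2})$.

If the lemma fails, then $\ell\to0$ and $\ell^2D_e\to0$ along a sequence. Rescale by $\ell$ around a ball of mass $c_0$. Then $\sqrt u,\sqrt w$ are bounded in $H^1_{loc}$, and $\nabla Gw,\nabla Gu$ are bounded in $L^{2,\infty}$. Along a subsequence, $(u,w)$ converges in $L^3_{loc}$ to a nonzero pair with masses at most $2a,2b$. Up to constants, $(Gw,Gu)$ converges in $C^1_{loc}$ to some $(V,Z)$. In the limit $-\Delta V=w$, $-\Delta Z=u$, $u=C_1e^V$ and $w=C_2e^Z$. If one $C_i$ vanished, the other density would be constant, hence zero. So the limit is a bubble, and Lemma \ref{bubble}(i) contradicts $\frac1{2a}+\frac1{2b}>\frac1{4\pi}$.
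\end{proof}

\begin{proof}[Proof of (B1)]
Apply Lemma \ref{bubble}(ii) to $4\pi\Q\,(u,w)$, extended by zero. This gives
$$
\int(u\ln u+w\ln w)\ge4\pi\Q\int u\,\Gamma*w-C .
$$
We always have $Gw\le2\Gamma*w+C$. For radial $w$ in a disk we have $Gw\le\Gamma*w+C$, since the difference has its Laplacian bounded in $L^2$ and constant Neumann data. By Lemma \ref{local}, in cases (a) and (b) it therefore suffices to bound some $\mathcal F_\alpha$ from above, away from $t=0$.

(a) Here $C_0$ denotes constants that may depend on the data, while $c,C$ depend only on $a,b,\Omega$. Writing $p=e^{-sA}p+\int_0^se^{-s'A}Ap\,ds'$ and using \eqref{heat}, we get
$$
\|\nabla p\|_4\le C_0+Cs^{-1/4}+Cs^{1/4}\|Ap\|_2\qquad(s>0).
$$
Put $Y=\|Ap\|_2^2+\|Aq\|_2^2$. Optimizing in $s$ gives
$$
\K:=\int(u+w)(|\nabla p|^2+|\nabla q|^2)\le CX^{1/2}(Y^{1/2}+C_0).
$$
For $\alpha=1$ the last term of \eqref{Fid} is at most $\frac12D+\K$. Also $D_e\le2D+2\K$. For small $\tau_0$, Lemma \ref{coerc} now yields
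$$
\mathcal F_1'\le-\tfrac14D_e+\tfrac32\K-Y/\tau_0\le-c(X+Y)+C_0\le-c\mathcal F_1+C_0 .
$$

(b) A radial function $\varphi$ with $\partial_\nu\varphi=0$ satisfies $|\nabla\varphi|^2\le\frac1{4\pi}\|\Delta\varphi\|_2^2\le\frac1{4\pi}\|A\varphi\|_2^2$. For $\alpha=\sqrt{a/b}$, the last term of \eqref{Fid} is thus at most
$$
D+\frac a{8\pi}\Big\|Ap-\frac{Aq}\alpha\Big\|_2^2\le D+\frac{(\tau_1+\tau_2)\sqrt{ab}}{8\pi}\Big(\frac\alpha{\tau_1}\|Ap\|_2^2+\frac{\|Aq\|_2^2}{\alpha\tau_2}\Big).
$$
Hence $\mathcal F_\alpha'\le0$.

(c) Say $b\le m_0$. Split the integral for $\nabla v$ in \eqref{heat} at any $s_0>0$. The first part is $O(b\sqrt{s_0})$ in $L^1$ and the second is $O(b/\sqrt{s_0})$ in $L^\infty$. So $\nabla v$ is the sum of a uniformly bounded field and a field with $L^{2,\infty}$-norm at most $C(\Omega)b$. Interpolation and the Lorentz embedding $H^{1/2}\subset L^{4,2}$ bound both $u$ and $\nabla A^{-1/2}u$ in $L^{4,2}$ by $C(\Omega)\|A^{1/4}u\|_2$. Testing the $u$-equation with $A^{-1/2}u$ gives
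$$
\frac12\frac d{dt}\|A^{-1/4}u\|_2^2+(1-C(\Omega)b)\|A^{1/4}u\|_2^2\le C_0\|u\|_2^2\le\frac14\|A^{1/4}u\|_2^2+C_0 ,
$$
where the last step uses conservation of mass. For small $m_0$, $\|A^{-1/4}u\|_2$ is therefore bounded. Since $\|\nabla e^{-sA}u\|_3\le Cs^{-11/12}e^{-s/4}\|A^{-1/4}u\|_2$, so is $\|\nabla z\|_3$. Then $\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|\nabla z\|_3^2\|w\|_6^2$ and the Gagliardo--Nirenberg inequality bound $\|w\|_2$. In turn $\|\nabla v\|_3$ and $\|u\|_2$ are bounded, and Lemma \ref{local} applies.
\end{proof}

\section{Linearization at a bubble}

Fix a bubble $(n_1,n_2)$. We write $\hat f(k)=\int fe^{-ik\cdot x}dx$ and absorb the factor $(2\pi)^{-2}$ into $dk$. A \emph{parity class} consists of the functions with prescribed parities in $x_1$ and $x_2$.

\begin{lemma}\label{fourier}
If $\mu_1,\mu_2$ have integral zero and lie in the same parity class, then
$$
2\int\frac{|\hat\mu_1||\hat\mu_2|}{|k|^2}\,dk\le\int\frac{|\mu_1|^2}{n_1}+\int\frac{|\mu_2|^2}{n_2}.
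$$
\end{lemma}
\begin{proof}
As functions of $s=|x|^2$, the densities satisfy $-n_i'(s)=\frac14n_i(s)\int_0^1n_{3-i}(ts)\,dt$. Leibniz's rule and induction give $(-1)^jn_i^{(j)}\ge0$ for all $j$. By Bernstein's theorem $n_i$ is a mixture of Gaussians, so
$$
\hat n_i(k)=\int_0^\infty e^{-s|k|^2}d\pi_i(s)\qquad\text{with a measure }\pi_i\ge0 .
$$
In particular, $\hat n_i$ is positive and strictly decreasing in $|k|$.

Let $M_i\varphi=n_i(\varphi-\int n_i\varphi/\int n_i)$. By symmetry we may assume that the class is either even in both variables or odd in $x_1$. On Fourier transforms restricted to $\{k_1>0\}$, $M_i$ then acts by the symmetric kernel
$$
K_i(k,l)=\begin{cases}\hat n_i(k-l)+\hat n_i(k+l)-2\hat n_i(k)\hat n_i(l)/\hat n_i(0)&\text{(even case)},\\
\hat n_i(k-l)-\hat n_i(k_1+l_1,k_2-l_2)&\text{(odd case)}.\end{cases}
$$
Both kernels are nonnegative. In the odd case this follows from monotonicity. In the even case, Chebyshev's inequality for two decreasing functions of $s$ gives
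$$
\int e^{-s|k|^2}e^{-s|l|^2}\cosh(2s\,k\cdot l)\,d\pi_i\ge\hat n_i(k)\hat n_i(l)/\hat n_i(0).
$$

Put $P_i=-k\cdot\nabla\hat n_i$ in the even case and $P_i=k_1\hat n_i$ in the odd case. Then $P_i>0$ on $\{k_1>0\}$ and $P_i/|k|^2\in L^1$. The bounded function $\varphi=x\cdot\nabla\ln n_i$ satisfies $-\Delta\varphi=\nabla\cdot(xn_{3-i})$ and $M_i\varphi=\nabla\cdot(xn_i)$. Likewise $\varphi=\partial_1\ln n_i$ satisfies $-\Delta\varphi=\partial_1n_{3-i}$ and $M_i\varphi=\partial_1n_i$. As $M_i$ annihilates constants, in both cases $K_i(P_{3-i}/|k|^2)=P_i$. Schur's test gives
$$
\int\bar\varphi M_i\varphi\le\int\frac{P_i}{P_{3-i}}|k|^2|\hat\varphi|^2dk
$$
for $\varphi$ in the class with $\hat\varphi\in L^1$. Since $\int\mu_i=0$, we also have $|\int\mu_i\bar\varphi|^2\le\int\frac{|\mu_i|^2}{n_i}\int\bar\varphi M_i\varphi$. By duality,
$$
\int\frac{P_{3-i}}{P_i}\frac{|\hat\mu_i|^2}{|k|^2}\,dk\le\int\frac{|\mu_i|^2}{n_i}\qquad(i=1,2).
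$$
The two weights are reciprocal, so adding these inequalities proves the lemma.
\end{proof}

The linearized equations for $\ln u-v$, $\ln w-z$, $v_t$ and $z_t$ are
\be\label{lin}
\partial_tg_i=\frac{\mu_i}{n_i}-\phi_i,\qquad\tau_i\partial_t\phi_i=\Delta\phi_i+\mu_{3-i},\qquad\mu_i:=\nabla\cdot(n_i\nabla g_i).
\ee
For $Y=(g_1,g_2,\phi_1,\phi_2)$ put $\|Y\|^2=\sum_i\int(n_i|\nabla g_i|^2+|\phi_i|^2)$.

\begin{lemma}\label{liouville}
Let $Y\in W^{2,1}_{2,loc}(\R^2\times(-\infty,0])$ solve \eqref{lin}. If $\sup_{S>0}\frac1S\int_{-S}^0\|Y\|^{3/2}dt<\infty$, then $\nabla g_i=0$ and $\phi_i=0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the semigroup.} Let $\mathcal H$ be the complex Hilbert space defined by $\|\cdot\|$, with the $g_i$ taken modulo constants. By \eqref{decay} we have Hardy's inequality
$$
\int\frac{n_i|g|^2}{1+|x|^2}\le C\int n_i|\nabla g|^2+C\Big|\int_{B_1}g\Big|^2,
$$
so $C_c^\infty$ is dense in $\mathcal H$. Write \eqref{lin} as $Y'+\A Y=0$. The diagonal part $\A_0$ of $\A$ is self-adjoint and nonnegative, with quadratic form $\sum_i\int(|\mu_i|^2/n_i+|\nabla\phi_i|^2/\tau_i)$. On the form domain $\int\mu_i=0$ and $\|(\A-\A_0)Y\|\le C\|\A_0^{1/2}Y\|$. Hence $-\A$ generates an analytic semigroup.

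By Hardy's inequality, $\zeta(x/R)Y$ solves \eqref{lin} up to commutators that are $O(1/R)$ in $L^1_{loc}(D(\A_0^{1/2})')$. Letting $R\to\infty$ in Duhamel's formula gives $Y(t)=e^{-(t-s)\A}Y(s)$ for almost all $s<t$.

\emph{Step 2: the resolvent.} Let $\operatorname{Re}\omega\ge0$ and $0<|\omega|\le M$. In this step $Y$ denotes any element of $D(\A)$, and $F=(\omega+\A)Y$. We claim that
\be\label{res}
\|Y\|\le C_M|\omega|^{-6}\|F\|.
\ee
The parity classes are orthogonal and invariant, so we may work in one of them. Put $m^2=\sum_i\int|\mu_i|^2/n_i$ and $\tau=\min\tau_i$. Pair the $g_i$-equation with $g_i$, take real parts, and insert $\hat\phi_i=(\hat\mu_{3-i}+\tau_i\hat F_{2+i})/(\tau_i\omega+|k|^2)$. This gives
$$
m^2\le2\int\frac{|\hat\mu_1||\hat\mu_2|\,dk}{(|k|^4+\tau^2|\omega|^2)^{1/2}}+\frac C{|\omega|}m\|F\|+C\|F\|\|Y\| .
$$
By Plancherel's theorem there is a fixed $k_0$ with $2\int_{|k|>k_0}|\hat\mu_1\hat\mu_2||k|^{-2}dk\le m^2/2$. For small $c=c_M>0$,
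$$
(|k|^4+\tau^2|\omega|^2)^{-1/2}\le\big(1-c|\omega|^2+c|\omega|^21_{|k|>k_0}\big)|k|^{-2}.
$$
By Lemma \ref{fourier}, the first term in the bound for $m^2$ is therefore at most $(1-\frac c2|\omega|^2)m^2$. Thus
$$
m^2\le C|\omega|^{-6}\|F\|^2+C|\omega|^{-2}\|F\|\|Y\|.
$$
The $\phi_i$-equations give $\|\phi_i\|_{H^1}\le C|\omega|^{-1}(m+\|F\|)$. The $g_i$-equations then give $\|Y\|\le C|\omega|^{-2}(m+\|F\|)$, and \eqref{res} follows. For large $|\omega|$ the resolvent exists and is $O(1/|\omega|)$. By \eqref{res} and connectedness, it exists on all of $\{\operatorname{Re}\omega\ge0\}\setminus\{0\}$.

\emph{Step 3: conclusion.} For $f\in C_c^\infty(0,1)$ let $T(t)=\int_0^tf^{(6)}(s)e^{-(t-s)\A}ds$. By Step 2, its Laplace transform is $O((1+|\omega|)^{-2})$ in the right half-plane. Inversion on the imaginary axis and the Riemann--Lebesgue lemma show that $\|T(t)\|\to0$ as $t\to\infty$. Choose $t_j\to-\infty$ with $\|Y(t_j)\|$ bounded. Then
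$$
\int f^{(6)}(s)Y(t-s)\,ds=T(t-t_j)Y(t_j)\to0.
$$
So $Y$ is a polynomial in $t$, and by the growth hypothesis it is constant in $\mathcal H$.

Now $\mu_i=n_i(\phi_i+c_i)$ and $-\Delta\phi_i=\mu_{3-i}$, so $\phi_i\in H^2\subset L^\infty$. Hence $\phi_i+c_i$ has the form in Lemma \ref{bubble}(iii). As $\nabla\ln n_i\notin L^2$, we have $c'=0$. Then $\mu_i=c\nabla\cdot(xn_i)$, so the angular mean of $\partial_rg_i$ is $cr$. By \eqref{decay}, $\int n_i|x|^2=\infty$ for at least one $i$, so $c=0$. Thus $\phi_i=\mu_i=0$, and the density of $C_c^\infty$ gives $\nabla g_i=0$.
\end{proof}

\section{Supercritical masses and finite time blow-up}

\subsection{Initial data and admissible times}
For a general domain, let $\Sigma$ be the double and fix $x_0\in\partial\Omega$. For the radial assertion, let $\Sigma=\Omega$ and let $x_0$ be its center. In either case, the hypothesis on $\Q$ and Lemma \ref{bubble} provide a bubble $(n_1,n_2)$ whose masses $a_*,b_*$ are strictly smaller than the prescribed masses on $\Sigma$.

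Take a chart centered at $x_0$ with $h(0)=1$, and a fixed radial cutoff $\zeta_0$ supported in it and equal to $1$ near $0$. For small $\ep>0$ put $\lambda_0=e^{-1/\ep}$ and
\be\label{data}\begin{gathered}
(u_0,w_0)=(1+\sqrt\ep)\,\zeta_0\,\lambda_0^{-2}(n_1,n_2)(x/\lambda_0)+(c_1,c_2),\\
v_0=Gw_0,\qquad z_0=Gu_0 .
\end{gathered}\ee
The constants $c_i$ are chosen to give the prescribed masses. They have positive limits as $\ep\to0$. In the chart we write $U=hu$ and $W=hw$. Define
\begin{gather*}
\D=\ep^{-2}+\int_\Sigma\Big(\frac{|J_1|^2}u+\frac{|J_2|^2}w+\tau_1v_t^2+\tau_2z_t^2\Big),\qquad
\K=\int_\Sigma(u+w)(|\nabla p|^2+|\nabla q|^2),\\
\sigma(t)=\sup_{0\le t'<t}\Big(\frac1{t-t'}\int_{t'}^t(\D+\K)^{3/4}\Big)^{2/3},\qquad\sigma(0)=0 .
\end{gather*}
Define $\sigma_0$ in the same way without $\K$. Then $\sqrt\D\le\sigma_0\le\sigma$ for $t>0$. Given $\delta>0$, we call a time $t<T_m$ \emph{admissible} if $t\le\ep^4$ and
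\be\label{adm}
\int_I\sigma\le\delta|I|^{1/2}\qquad\text{for all intervals }I\subset[0,t].
\ee
For admissible $t'<t$ and Lipschitz $\varphi$ we have
\be\label{lip}\begin{gathered}
\Big|\int_\Sigma(u(t)-u(t'))\varphi\Big|\le C\|\nabla\varphi\|_\infty\int_{t'}^t\sqrt\D,\\
\int_{t'}^t\sqrt\D\le\min\{\delta\sqrt{t-t'},\,(t-t')\sigma_0(t)\}.
\end{gathered}\ee
So, as $\ep\to0$, $(u,w)(t)$ converges weakly to constants plus a point mass $(a_*,b_*)$ at $x_0$, uniformly for admissible $t$. In particular,
\be\label{mass}
\text{balls of radius $o(1)$ carry masses at most }(a_*,b_*)+o(1).
\ee

Until Lemma \ref{trap}, all times are admissible and $\delta,\ep$ are small. Constants do not depend on $\delta$, $\ep$ or $t$. We begin with a small-mass regularity argument of a familiar type (cf. \cite{NSS}).

\begin{lemma}\label{profile}
There are $C^1$ functions $\xi(t)$ and $\lambda(t)>0$ with $|\xi(0)|\le C\lambda_0$, $\lambda(0)\asymp\lambda_0$ and
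\be\label{mod}
\int U\,(x-\xi)\,\zeta\Big(\frac{x-\xi}\lambda\Big)dx=0,\qquad|\dot\xi|+|\dot\lambda|\le C\sqrt\D .
\ee
With $d=\lambda+\operatorname{dist}(x,\xi)$, they satisfy
\be\label{pt}
d^2u+d^3|\nabla u|+d^4|J_1|^2/u+d|\nabla v|+d|\nabla p|+d^2|v_t|\le C\quad\text{on }\Sigma .
\ee
As $(\delta,\ep)\to0$, uniformly in $t$, we have $\lambda^2\D\to0$ and $\lambda^2(u,w)(\xi+\lambda\,\cdot)\to(n_1,n_2)$ in $C^2_{loc}$. The latter convergence also holds for fixed $\delta$ if $\ep\to0$ and $\lambda^2\D\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: regularity.} Let $Q_r(x,t)=B_r(x)\times[(t-r^2)_+,t]$. Suppose that $u+w\le\ell^{-2}$ on some $Q_\ell$. By \eqref{heat}, $v_0=Gw_0$ and conservation of mass, $|\nabla v|+|\nabla z|\le C/\ell$ on $Q_{3\ell/4}$. After rescaling to $\ell=1$, linear H\"older and Schauder estimates \cite{LSU} bound $u,w$, and $v,z$ up to additive constants, in $C^{5/2,5/4}(Q_{1/2})$. If $Q_\ell$ reaches $t=0$, the data obey the bounds needed for this. Indeed, $|\nabla^j(u_0,w_0)|\le C_j(\lambda_0+|x|)^{-2-j}$, and the assumed bound forces $\lambda_0+|x|\ge c\ell$ on $B_{7\ell/8}$. Consequently there is $c_0>0$ with the following property: if in addition $u+w\ge\ell^{-2}/4$ at the vertex of $Q_\ell$, then $B_\ell$ carries mass at least $3c_0$ of $u+w$ at that time.

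Now let a small ball $B_r(x)$ carry mass at most $c_0$ at time $t$. By \eqref{lip}, every time slice of $Q_{r/2}(x,t)$ carries at most $2c_0$. Maximize $\varrho^2(u+w)$ over this cylinder, where $\varrho(y,s)=\frac r2-\max\{\operatorname{dist}(y,x),\sqrt{t-s}\}$. If the maximum exceeded $1$, the property above would apply at the maximum point with $\ell=\frac12(u+w)^{-1/2}$, a contradiction. So $u+w\le16r^{-2}$ on $Q_{r/4}$, and the rescaled Schauder bounds hold on $Q_{r/8}$.

\emph{Step 2: the profile.} Let $\ell$ be the least radius of a ball of mass $c_0$ at time $t$. As $\ep\to0$, this ball shrinks to $x_0$. Rescale it to the unit ball. By Step 1 and \eqref{mass}, subsequences converge in $C^2_{loc}$ to a nonzero limit with masses at most $(a_*,b_*)$ and with $\nabla v,\nabla z$ bounded.

If $\ell^2\D\to0$, the limit satisfies $u=C_1e^v$, $w=C_2e^z$, $-\Delta v=w$ and $-\Delta z=u$. Neither $C_i$ vanishes, since the exponential of an affine function is not integrable. So the limit is a bubble, and by Lemma \ref{bubble}(i) it is a translate of a dilate of $(n_1,n_2)$. The same holds if $\delta\to0$. In that case, along a subsequence, either \eqref{adm} gives times $t-o(\ell^2)$ at which $\ell^2\D\to0$, or $t=o(\ell^2)$ and the limit is a limit of rescaled data.

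Define $(\xi,\lambda)$ by the first condition in \eqref{mod} together with $\int U\zeta((x-\xi)/\lambda)=\int n_1\zeta$. As $n_1$ is strictly decreasing, these conditions are nondegenerate at the bubble. The implicit function theorem gives a unique solution near the parameters of the approximating bubble, and it gives the stated convergence of profiles. Differentiating the conditions and using \eqref{chart} yields $|\dot\xi|+|\dot\lambda|\le C\int|J_1|\le C\sqrt\D$.

\emph{Step 3: pointwise bounds.} For large $R$, the ball $B_{R\lambda}(\xi)$ contains almost all of the point mass. So, for a small fixed $c$, every ball $B_{cd(x)}(x)$ has mass at most $c_0$, and Step 1 gives \eqref{pt}. Here we use that a nonnegative function with bounded $C^2$-norm satisfies $|\nabla u|^2\le Cu$ locally. We also use that $w\le Cd^{-2}$ and the mass bound imply $|\nabla Gw|\le C/d$. Finally, $\lambda\le C\ep^2$ by \eqref{mod}, and $\lambda^2\D\to0$ follows by dominated convergence.
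\end{proof}

\subsection{Estimates at a fixed time}
We fix $t$ and move the origin to $\xi(t)$. Let $N_\lambda=B_\lambda$, and let $N_r=B_r\setminus B_{r/2}$ for $r=2^j\lambda$, $j\ge1$. Put $\omega_r=r^2\sup_{N_r}(U+W)$. The gradient bound in \eqref{pt} gives $\omega_r^3\le C\int_{N_r}(U+W)$. By Lemma \ref{profile} and the weak convergence above, for every $\eta>0$ there are $R$ and $r_\eta>0$ such that, for small $\delta,\ep$,
\be\label{small}
\int_{R\lambda/2<|x|<r_\eta}(U+W)\le\eta,\qquad\omega_r\le\eta\quad(R\lambda\le r\le r_\eta).
\ee
For $r\le\ep$, let $\zeta_r=\zeta((x-\xi)/r)$. Define the local energy and the mass defect by
$$
\E_r=\E\big((\zeta_rU)^r,(\zeta_rW)^r\big),\qquad\mathcal R_r=\Big|a_*-\int\zeta_rU\Big|+\Big|b_*-\int\zeta_rW\Big| .
$$
The exponent $\gamma\in(0,\frac12]$ below depends only on the bubble and is decreased finitely many times.

\begin{lemma}\label{static}
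Let $\lambda\le\rho\le\ep$ and $\rho^2\D\le M$, and put $\theta(r)=(\lambda/r)^\gamma+(r/\rho)^\gamma$. Then
\be\label{neck}
\omega_r\le C_M\theta(r),\qquad|\E_\rho|\le C_M .
\ee
If $\ep\to0$ and $\lambda/\rho\to0$ with $M$ and $\delta$ fixed, then $\E_\rho\to E_*$ and $\mathcal R_\rho\to0$.
\end{lemma}
\begin{proof}
Let $\langle\cdot\rangle_r$ denote the mean over $B_r$, and put $e_1=\langle\nabla p\rangle_\lambda$, $e_2=\langle\nabla q\rangle_\lambda$. From $Ap=\tau_1v_t$ we get $\|D^2p\|_2\le C/\rho$, and \eqref{pt} gives $|\langle\nabla p\rangle_\rho|\le C/\rho$. Poincar\'e's inequality on dyadic balls yields, for $\lambda\le r\le\rho$,
\be\label{poin}
\langle|\nabla p|^2\rangle_r^{1/2}\le\frac C\rho\ln\frac{2\rho}r,\qquad
\langle|\nabla p-e_1|^2\rangle_r^{1/2}\le\frac C\rho\ln\frac{2r}\lambda .
\ee
Since $v=Gw-p$ and $W\le Cd^{-2}$, on $B_\rho$ we have
\be\label{field}
\nabla U=U\,\nabla\Gamma*(W1_{B_\rho})+Z_1,\qquad Z_1=hJ_1-U\nabla p+O(U/\rho).
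\ee
By \eqref{pt} and \eqref{poin}, $\int_{B_r}|x||Z_1|\le C(r/\rho)^{1/2}$.

The part of $W$ in a large multiple of $B_\lambda$ has mass close to $b_*>4\pi$. The rest of $W1_{B_\rho}$ has mass at most $\eta$ and is bounded by $Cd^{-2}$, so its field is $O(\sqrt\eta/|x|)$. Hence $-x\cdot\nabla\Gamma*(W1_{B_\rho})\ge2+\gamma$ for $R\lambda\le|x|\le\rho$, with a fixed large $R$. In this range, $y(r)=r\int_{\partial B_r}U$ satisfies $y'\le-\gamma y/r+\int_{\partial B_r}|x||Z_1|$. Therefore $y\le C\theta$, and $\omega_r\le C\theta(r)$ after decreasing $\gamma$. For $r\le2R\lambda$ or $r\ge\rho$, this bound is contained in \eqref{pt}.

Let $a_1,b_1$ be the masses of $U,W$ in $B_{r_1}$, where $r_1=\sqrt{\lambda\rho}$. Multiply \eqref{field} and its counterpart by $x$, integrate over $B_{r_1}$ and add. The interactions within $B_{r_1}$ sum to $-a_1b_1/2\pi$, and the mass outside $B_{r_1}$ creates a field of size $O(\theta(r_1)/r_1)$. Thus
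\be\label{poh}
|\Lambda(a_1,b_1)|\le C(\lambda/\rho)^{\gamma/2}.
\ee

Split the densities in $\E_\rho$ at $|x|=r_1$. By \eqref{scale}, the inner parts contribute
$$
\E\big((U1_{B_{r_1}})^\lambda,(W1_{B_{r_1}})^\lambda\big)+\Lambda(a_1,b_1)\ln(\rho/\lambda),
$$
and the two arguments of $\E$ here are bounded by $C(1+|x|)^{-2-\gamma}$. Each outer part $f$, rescaled by $\rho$, is supported in $B_2$ and bounded by $C|x|^{\gamma-2}$. It contributes at most $\int f(|\ln f|+C+C|\ln|x||)$ in absolute value. With \eqref{poh}, this gives $|\E_\rho|\le C$.

In the stated limit $\lambda^2\D\to0$. By Lemma \ref{profile} and dominated convergence, the inner contribution tends to $E_*$ and $(a_1,b_1)\to(a_*,b_*)$. By \eqref{mass} the outer parts then tend to $0$ in $L^1$, and so their contribution tends to $0$.
\end{proof}

From now on $\theta,a_1,b_1,Z_i$ refer to $\rho=\D^{-1/2}$, which lies in $[\lambda,\ep]$. We write $\partial_\vartheta=x^\perp\cdot\nabla$.

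\begin{lemma}\label{angular}
We have
\begin{gather}
|a_1e_1+b_1e_2|\le C\sqrt\D,\qquad\K\le C(\D+|e_1|^2+|e_2|^2),\label{force}\\
\int_{N_r}\frac{|\partial_\vartheta U|+|\partial_\vartheta W|}d\le C\theta(r)\sqrt{\D+\K}.\label{ang}
\end{gather}
Moreover, for every $\eta>0$ there is $R$ such that, for small $\delta,\ep$, the complement of $B_{R\lambda}$ contributes at most $\eta(\D+\K)$ to $\K$.
\end{lemma}
\begin{proof}
Integrate \eqref{field} and its counterpart over $B_\rho$ and add. The interactions cancel, so $\int_{B_\rho}(U\nabla p+W\nabla q)=O(1/\rho)$. Now use \eqref{neck}, with the second bound in \eqref{poin} for $r\le r_1$ and the first for $r\ge r_1$. This gives
$$
\int_{B_\rho}U\nabla p=a_1e_1+O(1/\rho),\qquad\sum_{r\le2\rho}\omega_r^{1/2}\langle|\nabla p|^2\rangle_r\le C(\D+|e_1|^2).
$$
Outside $B_\rho$ we use $|\nabla p|\le C/d$. This proves \eqref{force}. The last assertion follows from the same bounds, \eqref{small} and $|e_i|^2\le C\K$.

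For $r>\rho$, \eqref{ang} follows from \eqref{pt}. Let $\mathcal O=\int_{B_\rho}(|\partial_\vartheta U|+|\partial_\vartheta W|)/d$. By \eqref{field},
$$
\partial_\vartheta U=U\phi_1+x^\perp\cdot Z_1,\qquad\phi_1(x)=\int_{B_\rho}\tilde\Gamma(x,y)\,\partial_\vartheta W(y)\,dy .
$$
Here we may take $\tilde\Gamma=\frac1{2\pi}\ln\frac{\max\{|x|,|y|\}}{|x-y|}$, since $\partial_\vartheta W$ has zero mean on circles. This symmetric kernel satisfies
\be\label{ker}
\int_{B_r}|\tilde\Gamma(x,y)|\,dx\le Cr^2\min\{|y|/r,\,r/|y|\}.
\ee
Hence $\int_{B_r}|\phi_i|\le Cr^3\mathcal O$ for $r\ge\lambda$, and
\be\label{ang2}
\int_{N_r\cap B_\rho}\frac{|\partial_\vartheta U|}d\le C\omega_r\mathcal O+\int_{N_r\cap B_\rho}|Z_1| .
\ee
The last integral is at most $C\omega_r^{1/2}\sqrt{\D+\K}$. So it remains to prove $\mathcal O\le C\|(Z_1,Z_2)\|_{L^1(B_\rho)}$.

If this fails, there is a sequence with $(\delta,\ep)\to0$ and $\|Z_i\|_1/\mathcal O\to0$. Rescale to $\lambda=1$. The functions $\phi_i/\mathcal O$ and their Laplacians are bounded in $L^1_{loc}$, so a subsequence converges in $L^1_{loc}$ to some $\psi_i$. By \eqref{small} and \eqref{neck}, $\sum_{R\le r\le2\rho}\omega_r$ is eventually small when $R$ is large. By \eqref{ang2}, $1_{B_\rho}\partial_\vartheta(U,W)/\mathcal O$ therefore converges in $L^1(dx/d)$ to $(n_1\psi_1,n_2\psi_2)$, which is nonzero. It follows that $\psi_i=\int\tilde\Gamma\,n_{3-i}\psi_{3-i}$.

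Elliptic estimates give $|\psi_i|\le C(1+|x|)$. By \eqref{ker} and \eqref{decay}, each use of the integral equation lowers the growth exponent by a fixed amount until it reaches $0$. So the $\psi_i$ are bounded and Lemma \ref{bubble}(iii) applies. Their angular means vanish, so $c=0$. By \eqref{mod}, $\int n_1\psi_1\,x\zeta=0$, so $c'=0$. This is a contradiction.
\end{proof}

\subsection{Control of the lag terms}
By \eqref{poin}, the vectors $e_i$ could exceed $\sqrt\D$ by a logarithm. We show that their large parts both come from the motion of $\xi$ and point in the same direction. They are then controlled by \eqref{force}.

\begin{lemma}\label{memory}
For every $\eta>0$ we have $\K\le C_\eta\sigma_0^2+\eta\sigma^2$.
\end{lemma}
\begin{proof}
Fix $t>0$ and take $\xi(t)=0$. Quantities without a time argument are evaluated at $t$. For $R\ge1$ let $\ell=R\lambda$, $S=\min\{t,(R\sigma_0)^{-2}\}$ and $h_0=h(\xi(t))$. Let $H_s$ be the heat kernel of $\R^2$, and put
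$$
\kappa_s=-\nabla H_{\bar s},\qquad\bar s=\frac{s+\ell^2}{\tau_1h_0}.
$$
By \eqref{chart}, the function $\tilde p(t')=Gw(t)-v(t')$ solves
$$
\tau_1h_0\partial_{t'}\tilde p-\Delta\tilde p=W(t)-W(t')+\tau_1(h-h_0)v_t(t')-h\tilde p .
$$
Test this with $\zeta_0\kappa_{t-t'}$ on $[t-S,t]$, and write $s=t-t'$. We estimate the terms in turn.
\begin{itemize}
\item Since $\|\tilde p\|_4\le C$ and $|h-h_0|\le C|x|$, the last two terms and the cutoff contribute $O(\int_0^S(s^{-1/2}\sqrt{\D(t-s)}+s^{-3/4})\,ds)=O(\sigma_0)$.
\item By Poincar\'e's inequality, the boundary term at $t$ is $e_1+O_R(\sigma_0)$.
\item At $t-S$, write $\tilde p=p(t-S)+G(w(t)-w(t-S))$. The second summand contributes $O(\sigma_0)$, by \eqref{lip} and $\|\nabla G(\zeta_0\kappa_S/h)\|_\infty\le C/S$. The first vanishes if $S=t$. Otherwise it contributes $O(S^{-1/2})=O_R(\sigma_0)$, by \eqref{pt}.
\item By \eqref{lip}, $W(t)-W(t-s)$ contributes $O(\sigma_0)$ over the range $s\le\ell^2$.
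\end{itemize}
Thus, with the integral read as $0$ if $S\le\ell^2$,
\be\label{e1}
e_1=\frac1{\tau_1h_0}\int_{\ell^2}^S\!\int\zeta_0\big(W(t)-W(t-s)\big)\kappa_s\,dx\,ds+O_R(\sigma_0).
\ee

Let $\ell^2\le s\le S$, and put $\xi'=\xi(t-s)$ and $\beta_s=(\lambda/\sqrt s)^\gamma+(\sigma_0\sqrt s)^\gamma$. By \eqref{mod}, $|\xi'|+|\lambda(t-s)-\lambda|\le Cs\sigma_0$. Expand
$$
\kappa_s(x)=\kappa_s(x-\xi')+D\kappa_s(x)\xi'+O(s^{-1/2}\sigma_0^2).
$$
The first term has zero mean on circles about $\xi'$. So \eqref{ang} at time $t-s$ gives
$$
\Big|\int\zeta_0W(t-s)\kappa_s(x-\xi')\Big|\le\frac Cs\Big(\beta_s+(s\D(t-s))^{\gamma/2}\Big)\sqrt{(\D+\K)(t-s)} .
$$
In the same way, $|\int\zeta_0W(t)\kappa_s|\le Cs^{-1}\beta_s\sigma$. For the second term, \eqref{lip} and \eqref{neck} give
$$
\int\zeta_0W(t-s)D\kappa_s=\int\zeta_0W(t)D\kappa_s+O(s^{-3/2}\sigma_0)=\frac{b_1}{8\pi\bar s^2}\,\mathrm{Id}+O(s^{-2}\beta_s).
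$$
By H\"older's inequality, these errors contribute $O(\beta_s\sigma)$ to \eqref{e1} on each dyadic interval of $s$. Their sum over $[\ell^2,S]$ is $O(R^{-\gamma}\sigma)$. The same argument applies to $e_2$, so
$$
|e_1-\tau_1b_1\Xi|+|e_2-\tau_2a_1\Xi|\le C_R\sigma_0+CR^{-\gamma}\sigma,\qquad\Xi=-\frac{h_0}{8\pi}\int_{\ell^2}^S\frac{\xi(t-s)}{(s+\ell^2)^2}\,ds .
$$
Since $a_1,b_1\ge c$, the first bound in \eqref{force} gives an estimate of the same form for $\Xi$, and hence for $e_1$ and $e_2$. Take $R$ large and use the second bound in \eqref{force}.
\end{proof}

\begin{lemma}\label{core}
For all $R,\eta>0$ there is $L$ such that, for small $\delta,\ep$ and $t\ge L\lambda(t)^2$,
$$
\int_{B_{R\lambda}(\xi)}\Big(\frac{|J_1|^2}u+\frac{|J_2|^2}w\Big)\le\eta\sigma^2 .
$$
\end{lemma}
\begin{proof}
Otherwise the inequality fails at times $t_j$ with $(\delta_j,\ep_j)\to0$ and $t_j/\lambda_j^2\to\infty$, where $\lambda_j=\lambda(t_j)$. Rescale parabolically by $\lambda_j$ about $(\xi(t_j),t_j)$. By \eqref{adm} and Lemma \ref{profile}, $(u,w)\to(n_1,n_2)$ in $C^2_{loc}$, uniformly on bounded intervals of negative times. In the new variables put
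$$
(g_1,g_2,\phi_1,\phi_2)=\frac{(\ln u-v,\ \ln w-z,\ v_t,\ z_t)}{\lambda_j\sigma(t_j)},
$$
and subtract constants so that $\int h\zeta g_i=0$ at time $0$. By \eqref{chart},
$$
h\partial_tg_1=u^{-1}\nabla\cdot(u\nabla g_1)-h\phi_1,\qquad h(\tau_1\partial_t+\lambda_j^2)\phi_1=\Delta\phi_1+\nabla\cdot(w\nabla g_2).
$$
By the definition of $\sigma$, $\nabla g_i$ and $\phi_i$ are locally bounded in $L^{3/2}_tL^2_x$. The first equation bounds $\int h\zeta g_i$, so the $g_i$ are locally bounded in that space too. Apply interior parabolic $L^m$ estimates first to $g_i$ and then to $\phi_i$, starting from $m=\frac32$, and iterate. This gives local $W^{2,1}_m$ bounds up to time $0$ for every $m<\infty$.

A subsequence therefore converges, with $\nabla g_i$ converging locally uniformly, to a solution of \eqref{lin}. In the limit $(\nabla g_1,\nabla g_2)\not\equiv0$ at time $0$. By Fatou's lemma the limit satisfies the hypothesis of Lemma \ref{liouville}, a contradiction.
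\end{proof}

\subsection{An energy inequality and blow-up}
For $0<r\le\ep$ define
$$
\mathcal L_r=\E_r+\frac12\int_\Sigma\Big(Ap\,(1-e^{-r^2A})p+Aq\,(1-e^{-r^2A})q\Big).
$$
The spectral theorem gives $\E_r\le\mathcal L_r\le\E_r+Cr^2\D$. At $t=0$ we have $p=q=0$. Moreover, if $\ep\to0$ and $r/\lambda_0\to\infty$, then
\be\label{init}
\mathcal L_r(0)\le E_*-c\sqrt\ep\,\ln(r/\lambda_0)+o(1),\qquad\mathcal R_r(0)\to0 .
\ee
To see this, note that the constants $c_i$ in \eqref{data} change $\E_r(0)$ by $O(r^2|\ln\lambda_0|)=o(1)$. Without them, the local masses are $(1+\sqrt\ep)(a_*,b_*)+O((\lambda_0/r)^\gamma)$, and $\Lambda((1+\sqrt\ep)(a_*,b_*))\le-c\sqrt\ep$. So \eqref{init} follows from \eqref{scale} and dominated convergence.

\begin{lemma}\label{energy}
Fix $\delta$ sufficiently small. For admissible $t_1<t_2$ and $r\le\ep$,
\be\label{en}
\mathcal L_r(t_2)+c\int_{t_1}^{t_2}\sigma^2\le\mathcal L_r(t_1)+\frac Cr\int_{t_1}^{t_2}\sigma+C(t_2-t_1)\sigma(t_1)^2+o(1),
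\ee
where $o(1)\to0$ as $\ep\to0$, uniformly in $t_1,t_2,r$.
\end{lemma}
\begin{proof}
Let $V(x)=\int\Gamma((x-y)/r)(\zeta_rW)(y)\,dy$ and $\Phi=1+\ln(r^2\zeta_rU)-V$. The variation of $\zeta_rU$ contributes
$$
-\int\zeta_rJ_1\cdot\nabla\Phi-\int\Phi\,(J_1+U\dot\xi)\cdot\nabla\zeta_r
$$
to $\E_r'$. On the support of $\nabla\zeta_r$ we have $r^2U+|V|\le C$ and $|\nabla\zeta_r|^2\le C\zeta_r/r^2$. So the second integral is $O(\sqrt\D/r)$. As in \eqref{field}, $\zeta_r\nabla\Phi=\zeta_r(J_1/u-\nabla p)+O(1/r)$. By \eqref{pt}, removing the factor $\zeta_r$ costs another $O(\sqrt\D/r)$.

Next, \eqref{heat} gives $\|\nabla e^{-r^2A}p\|_\infty+\|Ae^{-r^2A}p\|_2\le C/r$. Hence
$$
\frac12\frac d{dt}\int_\Sigma Ap\,(1-e^{-r^2A})p=-\int_\Sigma J_2\cdot\nabla p-\tau_1\int_\Sigma v_t^2+O(\sqrt\D/r).
$$
Since $\ep^{-2}\le\sqrt\D/r$, we arrive at
\be\label{Lid}
\mathcal L_r'=-\D+\mathcal X+O(\sigma/r),\qquad\mathcal X=\int_\Sigma(J_1-J_2)\cdot\nabla(p-q).
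\ee

The Hardy--Littlewood maximal theorem in $L^{4/3}$ gives
$$
\int_{t_1}^{t_2}\sigma^2\le C\int_{t_1}^{t_2}(\D+\K)+(t_2-t_1)\sigma(t_1)^2,
$$
and the same holds for $\sigma_0$ without $\K$. Lemma \ref{memory} with small $\eta$ now yields a constant $C_1$, independent of $\delta$, such that
\be\label{max}
\int_{t_1}^{t_2}\sigma^2\le C_1\int_{t_1}^{t_2}\D+C_1(t_2-t_1)\sigma(t_1)^2 .
\ee
Estimate $\mathcal X$ by the Cauchy--Schwarz inequality, using Lemma \ref{angular} outside $B_{R\lambda}(\xi)$ and Lemma \ref{core} inside. For a suitable $L$ and small $\delta,\ep$, we obtain $|\mathcal X|\le\sigma^2/(2C_1)$ whenever $t\ge L\lambda(t)^2$.

If $\delta\sqrt L$ is small, \eqref{mod} shows that the remaining times lie in $[0,4L\lambda(0)^2]$, and that $\lambda\asymp\lambda_0$ there. Rescale by $\lambda_0$ and let $\ep\to0$. Every limit solves the system in $\R^2$ without the terms $-v,-z$, has $(u,w,\nabla v,\nabla z)$ bounded, and starts from the bubble. Such solutions are unique by Duhamel's formula and Gronwall's lemma, so the limit is stationary. By \eqref{pt} and dominated convergence, $\lambda_0^2\D\to0$ at these times. As $|\mathcal X|\le C\sqrt\D/\lambda$, they contribute $o(1)$ to $\int|\mathcal X|\,dt$. Integrating \eqref{Lid} and using \eqref{max} proves \eqref{en}.
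\end{proof}

\begin{lemma}\label{trap}
With this $\delta$ and for small $\ep$, every time $t<T_m$ with $t\le\ep^4$ is admissible.
\end{lemma}
\begin{proof}
Suppose this fails along a sequence $\ep\to0$. We pass to subsequences freely. Since $\sigma$ is locally bounded, $\sup_{I\subset[0,t]}|I|^{-1/2}\int_I\sigma$ is continuous in $t$ and vanishes at $t=0$. So there is an interval $I$ of admissible times with $\int_I\sigma\ge\frac34\delta|I|^{1/2}$. Its last quarter contributes at most $\frac12\delta|I|^{1/2}$ and contains a time $t_2$ with $\sigma(t_2)\le2\delta|I|^{-1/2}$. Put $\ell=\max\{|I|^{1/2},\lambda(t_2)\}\le C\ep^2$. By the Cauchy--Schwarz inequality, \eqref{pt} and \eqref{mod},
\be\label{contra}
\int_{(t_2-\ell^2)_+}^{t_2}\sigma^2\ge\frac{\delta^2}{16},\qquad\ell^2\D(t_2)\le C,\qquad\lambda(t)\le\ell+C\int_t^{t_2}\sigma\quad(t\le t_2).
\ee
We also have $|\mathcal R_r'|\le C\sigma/r$.

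Let $r=K\ell$ with $K\ge2$ fixed. We claim that
\be\label{low}
\mathcal L_r(t_2)\ge E_*-C\mathcal R_r(t_2)-o(1),
\ee
with $C$ independent of $K$. If $\lambda(t_2)/\ell\to0$, this follows from Lemma \ref{static}. Otherwise the two rescaled densities in $\E_r$ are uniformly bounded and supported in $B_2$. By \eqref{mass}, multiplying them by $1-o(1)$ makes their masses at most $a_*,b_*$, and this changes $\E_r$ by $o(1)$. Placing the missing masses uniformly on $B_3\setminus B_2$ raises the energy by at most $C\mathcal R_r+o(1)$. Now \eqref{low} follows from Lemma \ref{bubble}(ii). It remains valid if $K\to\infty$ sufficiently slowly.

\emph{Case 1: $t_2/\ell^2$ is bounded.} Let $K\to\infty$ slowly. Then $r/\lambda_0\to\infty$ and $\frac1r\int_0^{t_2}\sigma\to0$, so $\mathcal R_r(t_2)\to0$ by \eqref{init}. Now \eqref{en} with $t_1=0$, together with \eqref{init} and \eqref{low}, gives $\int_0^{t_2}\sigma^2\to0$. This contradicts \eqref{contra}.

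\emph{Case 2: $t_2/\ell^2\to\infty$.} First fix $K$, and choose $t_1\in[t_2-2r^2,t_2-r^2]$ with $\sigma(t_1)\le\delta/r$. Then $\lambda(t_1)\le r$, and Lemma \ref{static} with $M=1$ gives $\mathcal L_r(t_1)\le C$. By \eqref{en} and \eqref{low},
$$
\limsup_{\ep\to0}\int_{t_2-K^2\ell^2}^{t_2}\sigma^2\le C,
$$
with $C$ independent of $K$. We may thus assume that $y(K)=\lim\int_{t_2-K\ell^2}^{t_2}\sigma^2$ exists for all $K\in\mathbb N$. It is nondecreasing and bounded, so $y(2K^2)-y(K)\to0$.

Now let $K\to\infty$ slowly. Then $\int_{t_2-2r^2}^{t_2-r^2/K}\sigma^2\to0$. Together with \eqref{adm}, this gives
$$
\frac1r\int_{t_2-2r^2}^{t_2}\sigma\to0 .
$$
So we can choose $t_1\in[t_2-2r^2,t_2-r^2]$ with $r\sigma(t_1)\to0$, and we have $\lambda(t_1)/r\to0$. Lemma \ref{static} gives $\mathcal L_r(t_1)\to E_*$ and $\mathcal R_r(t_1)\to0$. Hence $\mathcal R_r(t_2)\to0$ as well. By \eqref{en} and \eqref{low}, $\int_{t_1}^{t_2}\sigma^2\to0$, which again contradicts \eqref{contra}.
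\end{proof}

\begin{proof}[Proof of (B2)]
The data \eqref{data} are smooth and positive on $\bar\Omega$, have the prescribed masses, and are radial in the radial case. Suppose that $T_m>\ep^4$ along a sequence $\ep\to0$, and put $r=\ep^2$. By Lemma \ref{trap} there is an admissible $t_2\in(0,r^2]$ with $\sigma(t_2)\le\delta/r$, and $\lambda(t_2)\le r$ by \eqref{mod}. Lemma \ref{static}, \eqref{en} with $t_1=0$, and \eqref{init} give
$$
-C\le\mathcal L_r(t_2)\le\mathcal L_r(0)+C\le C-c\sqrt\ep\,\Big(\frac1\ep+2\ln\ep\Big)\to-\infty ,
$$
which is impossible. Hence $T_m\le\ep^4$ for small $\ep$.

All times in $[0,T_m)$ are then admissible, so $\xi(t)$ and $\lambda(t)$ converge as $t\nearrow T_m$. By \eqref{pt} and Lemma \ref{local}, $\lambda(t)\to0$ and $\lim\xi(t)$ is the only blow-up point. Finally, Lemma \ref{profile} gives $u,w\ge c\lambda^{-2}$ on $B_\lambda(\xi)$, and \eqref{bu} follows.
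\end{proof}

\end{document}
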